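\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem{maincor}[maintheorem]{Corollary}
\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{question}[teo]{Question}
\theoremstyle{definition}
\newtheorem{rem}[teo]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Hyp}{\mathbb H}
\newcommand{\Prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\PP}{\mathcal P}
\newcommand{\jj}{\mathbf j}
\newcommand{\CPun}{\mathbb{CP}^1}
\newcommand{\PSLC}{PSL_2(\mathbb C)}
\newcommand{\SLC}{SL_2(\mathbb C)}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Lower and upper classes for the holonomy of Riccati foliations along Brownian paths.}
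\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how small and how large the holonomy $Hol_t$ of a Riccati foliation can be along a typical Brownian path in the base. The monodromy is non-elementary and is hyperbolic around at least one puncture; the invariant fibers are arbitrary. Hussenot Desenonges asked whether $\log\|Hol_t\|$ stays above a multiple of $t\log t$, or at least grows faster than linearly. The answer is not determined by the monodromy. There are exactly three behaviours, which can be read off the invariant fibers. In the first, the lower limit of $\log\|Hol_t\|/(t\log t)$ is an explicit positive constant. In the second, this lower limit vanishes but the growth is superlinear. In both cases we characterize the lower functions by an integral test. In the third, $Hol_t$ comes arbitrarily close to an isometry at arbitrarily large times. We also find the upper classes, which are doubly exponential as soon as one fiber is irregular.
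\end{abstract}

\section{Introduction.}

The solutions of a Riccati equation with rational coefficients,
\begin{equation}\label{ric}
\frac{dz}{dx}=R_0(x)+R_1(x)z+R_2(x)z^2,
\end{equation}
are the leaves of a singular holomorphic foliation of $\CPun\times\CPun$. Following them over a path in the $x$-line gives a M\"obius map between two fibers. This paper is about the size of that map when the path is Brownian.

We work in the setting of \cite{Hus}. A \emph{Riccati foliation} is a singular holomorphic foliation $\FF$ of a $\CPun$-bundle $\Pi:M\to\Sigma$ over a compact Riemann surface, transverse to the fibers outside a finite set $\mathcal S\subset\Sigma$, the fibers over $\mathcal S$ being invariant. Put $S=\Sigma\setminus\mathcal S$ and let $\rho:\pi_1(S)\to\PSLC$ be the monodromy. We always assume that $S=\Hyp/\Gamma$ is hyperbolic. It carries the metric of curvature $-1$, of area $|S|$, and the Brownian motion $\omega$ with generator $\Delta$, started at any point. The fibers carry conformal metrics of curvature $+1$ which vary smoothly over the whole of $\Sigma$; for \eqref{ric} one can take the spherical metric. We denote by $Hol_t$ the holonomy over $\omega|_{[0,t]}$, by $\|Hol_t\|\geq1$ the maximal modulus of its derivative, and we put
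$$D_t=\log\|Hol_t\|.$$

A puncture is \emph{hyperbolic} if the monodromy around it is conjugate to $z\mapsto\mu z$ with $|\mu|>1$. We then put $\ell=\log|\mu|$, and we put $\ell=0$ at the other punctures. The monodromy is \emph{non-elementary} if it preserves no probability measure on $\CPun$. Our hypothesis is that of \cite[Theorem 1]{Hus}:
\begin{equation}\tag{H}\label{H}
\text{$\rho$ is non-elementary and at least one puncture is hyperbolic.}
\end{equation}

\paragraph{Earlier results.}
For a non-elementary representation without hyperbolic punctures, the monodromy matrices grow along Brownian paths with a finite positive Lyapunov exponent \cite{DD}. Under \eqref{H}, Hussenot Desenonges \cite[Theorem 1]{Hus} states that almost surely
\begin{equation}\label{old}
\liminf_{t\to\infty}\frac{D_t}{t\log t}<\infty,\qquad
\limsup_{t\to\infty}\frac{D_t}{h(t)}=
\begin{cases}0&\text{if }\int^\infty dt/h(t)<\infty,\\ \infty&\text{otherwise,}\end{cases}
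\end{equation}
for positive nondecreasing $h$ (see Remark \ref{remconv} about the convergent case). This gives no lower bound valid at all large times, and he asks:

\begin{question}[{\cite[Question 1.3]{Hus}}]\label{quest}
Is $\liminf D_t/(t\log t)$ almost surely positive? Does $D_t/t$ at least tend to infinity?
\end{question}

The scale $t\log t$ was found by Gruet \cite{Gru} for the length of the Brownian word in the thrice punctured sphere; see \cite{GMT} for geodesics. Word length only bounds the monodromy from above, since matrices can cancel. For products of independent matrices, P\'eneau \cite{Pen} recently proved that the cancellation has twice as many moments as the steps, and deduced stable limit laws. That result concerns the law of the product at a given step. Question \ref{quest} concerns all times, including those spent very close to an invariant fiber, and these times turn out to decide the answer.

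\paragraph{The invariant fibers.}
Near an invariant fiber $\{x=0\}$ the foliation is given by
\begin{equation}\label{local}
x^m\frac{dz}{dx}=A_0(x)+A_1(x)z+A_2(x)z^2,
\end{equation}
where $m\geq1$ and the $A_i$ are holomorphic and do not all vanish at $0$. The fiber contains one or two singular points, the zeros in $\CPun$ of the right-hand side. We call it \emph{degenerate} if $m\geq2$ and it contains only one.

Equation \eqref{local} is the projectivization of a traceless linear system. The fiber is \emph{regular} if the solutions of this system grow at most like a power of $1/|x|$ in sectors, and \emph{irregular} otherwise. A fiber with $m=1$ is regular and non-degenerate. We say that $\FF$ is of
\begin{itemize}
\item \emph{type III} if it has a degenerate irregular fiber;
\item \emph{type II} if it has no such fiber, but has a degenerate fiber over a hyperbolic puncture;
\item \emph{type I} in all other cases.
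\end{itemize}

\paragraph{The two main results.}
The first theorem gives the lower classes. Put
$$\Lambda=\frac{2}{\pi|S|}\sum_{j\in\mathcal S}\ell_j .$$

\begin{maintheorem}\label{theoLower}
Let $\FF$ be a Riccati foliation satisfying \eqref{H}.
\begin{enumerate}
\item If $\FF$ is of type I, there is a constant $b\in\R$ with the following property. For every nondecreasing function $\phi$ tending to infinity, the probability that
$$D_t\leq\Lambda\,t\log\frac{t}{\phi(t)}+bt\quad\text{for arbitrarily large }t$$
is $0$ or $1$ according as
$$I(\phi)=\int^\infty\sqrt{\phi(t)}\,e^{-\phi(t)}\,\frac{dt}{t}$$
converges or diverges. In particular, almost surely,
$$\liminf_{t\to\infty}\frac{D_t}{t\log t}=\Lambda,\qquad
\liminf_{t\to\infty}\Big(\frac{D_t}{t}-\Lambda\log t+\Lambda\log\log\log t\Big)=b.$$
\item If $\FF$ is of type II, then for every positive nonincreasing function $\varepsilon$, almost surely,
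$$\liminf_{t\to\infty}\frac{D_t}{\varepsilon(t)\,t\log t}=
\begin{cases}\infty&\text{if }\displaystyle\int^\infty\frac{\varepsilon(t)}{t\log t}\,dt<\infty,\\ 0&\text{otherwise.}\end{cases}$$
\item If $\FF$ is of type III, then almost surely $\liminf_{t\to\infty}\|Hol_t\|=1$.
\end{enumerate}
\end{maintheorem}

The second theorem gives the upper classes.

\begin{maintheorem}\label{theoUpper}
Let $\FF$ satisfy \eqref{H} and let $h$ be positive and nondecreasing.
\begin{enumerate}
\item Suppose that all invariant fibers are regular. Then $D_t/h(t)\to0$ almost surely if and only if $\int^\infty dt/h(t)<\infty$ and $t\log t=o(h(t))$. If the integral diverges, then $\limsup D_t/h(t)=\infty$ almost surely.
\item Suppose that some invariant fiber is irregular. Then, almost surely, $\limsup(\log^+D_t)/h(t)$ is $0$ or $\infty$ according as $\int^\infty dt/h(t)$ converges or diverges.
\end{enumerate}
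\end{maintheorem}

With a short additional argument, Theorem \ref{theoLower} settles Question \ref{quest} with no hypothesis on the monodromy.

\begin{maincor}\label{coro}
Let $\FF$ be any Riccati foliation with $S$ hyperbolic.
\begin{enumerate}
\item $\liminf D_t/(t\log t)>0$ almost surely if and only if \eqref{H} holds and $\FF$ is of type I.
\item $D_t/t\to\infty$ almost surely if and only if \eqref{H} holds and $\FF$ is of type I or II.
\end{enumerate}
\end{maincor}

We do not compute $b$, and we do not look for the exact lower classes when \eqref{H} fails.

\begin{rem}
All three types occur. An equation \eqref{ric} with $m=1$ at every puncture and Schottky monodromy satisfies \eqref{H} and is of type I. Adding a small multiple of $z/(x-x_*)^2$, at a new point $x_*$, creates a non-degenerate irregular fiber and preserves \eqref{H}.

Now choose $z$ in \eqref{local} so that $A_2(0)\neq0$. The elementary transformation $\tilde z=xz$ (see \cite[Chapter 4]{Bru}) gives
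$$x^{m+1}\frac{d\tilde z}{dx}=x^2A_0+(x^m+xA_1)\tilde z+A_2\tilde z^2 .$$
The fiber has become degenerate, while $S$, $\rho$ and regularity are unchanged. This produces types II and III, and shows that the answer to Question \ref{quest} is not a birational invariant. Ramified irregular fibers, such as that of Airy's equation, are degenerate in every model.
\end{rem}

\begin{rem}\label{remconv}
One can also measure the holonomy by $\|\rho(X)\|^2$, where $X\in\Gamma$ labels the translate of a Dirichlet domain which contains the lifted path at time $t$. For this quantity, Item 1 of Theorem \ref{theoLower} and Item 1 of Theorem \ref{theoUpper} hold under \eqref{H} alone (Remark \ref{remword}). With that convention both parts of Question \ref{quest} therefore have a positive answer.

The upper bounds in \cite{Hus} come from comparing $D_t$ with the length of $X$. The comparison is valid for $\|\rho(X)\|$, but it ignores the growth of the holonomy as the path approaches an invariant fiber. By Theorem \ref{theoUpper}, for metrics smooth on $M$ the convergent case of \eqref{old} requires regular fibers. It also requires $t\log t=o(h(t))$, which is automatic there if $h(t)/t$ is nondecreasing.
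\end{rem}

\paragraph{Where the three types come from.}
After $n$ returns to a compact part of $S$, the logarithm of the norm is some $R$ of order $n\log n$. Near a degenerate fiber the holonomy can undo this contraction, provided the path hits one of a family of discs of radius $e^{-O(R)}$ at height about $R$ in the cusp. Each disc is hit with probability about $R^{-2}$. A regular fiber over a hyperbolic puncture has about $h$ discs which bring $D_t$ below $h$. An irregular fiber has at least $R$ well separated discs which bring $D_t$ close to $0$, and $\sum1/(n\log n)$ diverges. In type I the cancellation is negligible, and the lower envelope is that of an asymmetric Cauchy process.

\paragraph{Organisation of the paper.}
Section \ref{section2} translates the problem into hyperbolic $3$-space and describes the holonomy near each kind of invariant fiber. Section \ref{section3} cuts the Brownian path into independent cycles and compares the resulting random walk with a Cauchy process. Sections \ref{section4}, \ref{section5} and \ref{section6} prove Theorem \ref{theoLower}, Theorem \ref{theoUpper} and Corollary \ref{coro}.

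\section{The action of the holonomy on $\Hyp^3$.}\label{section2}

Fix a point $o\in\Hyp^3$. The letters $c$ and $C$ denote positive constants which may change from line to line, and which may depend on $o$, on the foliation and on the metrics.

\paragraph{Hyperbolic geometry.}
Write $\Hyp^3=\C\times(0,\infty)$, with distance $d$ and boundary $\CPun$, and let $\jj=(0,1)$. For $g\in\SLC$,
\begin{equation}\label{dist}
2\cosh d(\jj,(z,s))=\frac{1+|z|^2+s^2}{s},\qquad d(\jj,g\jj)=2\log\|g\|.
\end{equation}
The distance $\delta$ from $(z,s)$ to the vertical axis satisfies $\sinh\delta=|z|/s$.

The Gromov product $(p|p')_q=\frac12(d(q,p)+d(q,p')-d(p,p'))$ extends continuously to boundary points $p,p'$. It is $1$-Lipschitz in $q$ and is at least $d(q,[p,p'])-C$. On $\CPun$, the function $e^{-(\cdot|\cdot)_{\jj}}$ is the chordal distance. By \cite[Theorem 5.1]{NS},
\begin{equation}\label{strong}
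e^{-(p|p'')_q}\leq e^{-(p|p')_q}+e^{-(p'|p'')_q}.
\end{equation}
Let $\zeta\in\Hyp^3\cup\CPun$. For $p\in[o,\zeta]$ we have $(a|p)_o\leq\min(d(o,p),(a|\zeta)_o)$, whence
\begin{equation}\label{ray}
d(a,[o,\zeta])\geq d(a,o)-(a|\zeta)_o .
\end{equation}
We shall combine this with the fact that a geodesic line lies within a universal distance of the two rays from $o$ to its endpoints.

\paragraph{The equivariant map.}
Points of $\Hyp^3$ parametrize the conformal metrics of curvature $+1$ on $\CPun$, and the maximal ratio of the metrics attached to $p$ and $p'$ is $e^{d(p,p')}$. Identify one fiber with $\CPun$. For $\tau\in\Hyp$, let $\Phi_\tau$ be the holonomy from this fiber to the fiber over $\tau$, and let $f(\tau)\in\Hyp^3$ be the pull-back of the metric by $\Phi_\tau$. The map $f$ is smooth and $\rho$-equivariant. Lifting $\omega$ to $\Hyp$, we have
\begin{equation}\label{Dt}
D_t=d\big(f(\omega(0)),f(\omega(t))\big).
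\end{equation}

In the rest of this section we fix a puncture. Choose the upper half-plane coordinate $\tau$ so that $x=e^{2\pi i\tau}$ is a local coordinate at the puncture, and call $y=\Im\tau$ the \emph{height}. Then $f(\tau+1)=\gamma f(\tau)$, where the local monodromy $\gamma$ satisfies
\begin{equation}\label{power}
d(o,\gamma^ko)=\ell|k|+O(\log(2+|k|)).
\end{equation}
We work in $\{y\geq y_0\}$, with $y_0$ large and independent of $o$.

Trivialize the bundle holomorphically near the puncture, in such a way that the metric of the invariant fiber is $\jj$. After a rotation, $z=\infty$ is not singular, and in the degenerate case the singular point is $z=0$. Now $\Phi_\tau\in\SLC$ is a fundamental matrix of the linear system attached to \eqref{local}. Uniformly in $\Re\tau$,
\begin{equation}\label{lip}
d(f(\tau),\Phi_\tau^{-1}\jj)\underset{y\to\infty}{\longrightarrow}0,\qquad
\text{the derivative of $\tau\mapsto\Phi_\tau^{-1}\jj$ is $O(e^{2\pi(m-1)y})$.}
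\end{equation}
If the fiber is regular, then $\Phi_\tau=G(x)e^{\tau E}$ with $G$ meromorphic and $E$ constant. Hence
\begin{equation}\label{growth}
d\big(f(\tau),\gamma^{\lfloor\Re\tau\rfloor}o\big)\leq
\begin{cases}Cy&\text{if the fiber is regular,}\\ e^{Cy}&\text{in all cases.}\end{cases}
\end{equation}

\paragraph{Regular fibers over non-hyperbolic punctures.}
Here a large cancellation is confined to a single tiny disc.

\begin{lem}\label{lemNonhyp}
Suppose that the fiber is regular and $\ell=0$. There are $\zeta\in\CPun$ and $C$ such that, if $r\geq C$ and $a\in\Hyp^3$ satisfies $(a|\zeta)_o\leq r$, then the set
$$\{\tau:\ y\geq Cr,\ |\tau|\leq r^3,\ d(a,f(\tau))\leq d(a,o)-Cr\}$$
has Euclidean diameter at most $e^{-r}$.
\end{lem}

\begin{proof}
Choose the coordinate on the reference fiber so that $o=\jj$. The eigenvalues of $E$ are purely imaginary. Collecting the terms of lowest exponent, we get
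$$\Phi_\tau=e^{i\nu\tau}\big(P_0+\tau P_1+O(|\tau|e^{-cy})\big)$$
with $\nu$ real and $(P_0,P_1)\neq(0,0)$. Since $\det\Phi_\tau=1$, we have $\nu\leq0$. Choose corresponding rows $l_0,l_1$ of $P_0,P_1$, not both zero. Let $\zeta=\ker l_1$ if $l_1\neq0$, and $\zeta=\ker l_0$ otherwise.

We may assume that $R=d(a,o)\geq2r$, since otherwise the set is empty. Write $a=k\,\mathrm{diag}(e^{R/2},e^{-R/2})\,\jj$ with $k$ unitary, and let $\xi$ be the first column of $k$. It represents the endpoint of the ray from $o$ through $a$. By \eqref{strong}, $e^{-(\xi|\zeta)_o}\geq e^{-r}-e^{-R}$. So the linear form which defines $\zeta$ has modulus at least $ce^{-r}$ at $\xi$. By \eqref{dist} and \eqref{lip},
$$d(a,f(\tau))\geq R+2\log|\Phi_\tau\xi|-O(1).$$

Let $\varphi(\tau)$ be the entry of $e^{-i\nu\tau}\Phi_\tau\xi$ in the chosen row. If $C$ is large, then $|\varphi|\leq e^{-3r}$ on our set. Moreover, on the convex region $\{y\geq Cr,\ |\tau|\leq r^3\}$, the function $\varphi-l_0(\xi)-\tau l_1(\xi)$ and its derivative are bounded by $e^{-3r}$. If $l_1=0$, the set is therefore empty. If $l_1\neq0$, then $|\varphi(\tau)-\varphi(\tau')|\geq ce^{-r}|\tau-\tau'|$ on this region, and the diameter is $O(e^{-2r})$.
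\end{proof}

\paragraph{A normal form for the other fibers.}

\begin{lem}\label{lemNormal}
If the fiber is regular and $\ell>0$, let $\Omega$ be a high enough half-plane. If it is irregular, let $\Omega$ be a high and narrow enough half-strip around any given line $\Re\tau=u$. In a suitable projective coordinate on the reference fiber, we have on $\Omega$
\begin{equation}\label{normal}
\Phi_\tau(z)=\sigma(\tau)+\frac{\eta(\tau)}{1+e^{w(\tau)}z},
\end{equation}
where $\sigma,\eta,w$ are holomorphic and behave as follows when $y\to\infty$.
\begin{enumerate}
\item $\sigma$ has a finite limit and $|\eta|\sim c_1e^{-\kappa y}$, with $c_1>0$ and $\kappa\geq0$. The fiber is degenerate if and only if $\kappa>0$, and in that case $\sigma\to0$.
\item In the regular case, $w-\lambda\tau$ is a holomorphic function of $x$ near $0$, for some $\lambda$ with $\Re\lambda\neq0$. The vertical axis is the axis of $\gamma$.
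\item In the irregular case, $w\sim\lambda e^{-ip\tau}$, where $\lambda\neq0$ and $p>0$ do not depend on $u$.
\end{enumerate}
\end{lem}

\begin{proof}
After a change of coordinate, $\Phi_\tau=G\,\mathrm{diag}(e^{Q},e^{-Q})$. In the regular case this comes from diagonalizing $\gamma$: then $G$ is meromorphic in $x$, and $Q=\nu\tau$ with $\Re\nu\neq0$. In the irregular case we use the Hukuhara--Turrittin theorem \cite[Theorem 19.1]{Was}. It provides a formal solution of this form, with $\hat G\in SL_2(\C((x^{1/2})))$ and $Q=\nu\tau+P(x^{-1/2})$, where $x^{1/2}=e^{\pi i\tau}$ and $P$ is a non-constant polynomial. It also provides, on every narrow enough sector, a true solution with the same $Q$ and with $G$ asymptotic to $\hat G$.

The ratios $\sigma_i=G_{1i}/G_{2i}$ solve \eqref{local}, and their expansions are distinct. The operator $x^m\,d/dx$ sends $\C[[x^{1/2}]]$ to series vanishing at $0$. Applying this in the chart $z$ or $1/z$, we see that the limits $\sigma_i(0)$ are singular points. In particular they are finite. Formula \eqref{normal} holds with
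$$\sigma=\sigma_1,\qquad\eta=\sigma_2-\sigma_1,\qquad e^w=e^{2Q}G_{21}/G_{22}.$$
This gives everything except the criterion for $\kappa>0$.

Subtracting the equations of $\sigma_1$ and $\sigma_2$ gives
$$x^m\,\frac{d\eta/dx}{\eta}=A_1+A_2(\sigma_1+\sigma_2).$$
If $m\geq2$, the left-hand side vanishes at $0$. Then $\sigma_1(0)+\sigma_2(0)$ is the sum of the roots of $A_0(0)+A_1(0)z+A_2(0)z^2$, so the two limits coincide exactly when the root is double. If $m=1$, then $\ell>0$, so the eigenvalues of the residue do not differ by an integer. We can then take $G$ holomorphic and invertible, and $\kappa=0$.
\end{proof}

\begin{lem}\label{lemNondeg}
Suppose that the fiber is non-degenerate, and that it is irregular or $\ell>0$. There is a finite union $\mathcal L$ of geodesic lines such that $d(f(\tau),\gamma^{\lfloor\Re\tau\rfloor}\mathcal L)\leq C$ for $y\geq y_0$.
\end{lem}

\begin{proof}
On $\Omega$, the map $\Phi_\tau$ sends the vertical axis to the line joining $\sigma$ and $\sigma+\eta$. These points have distinct limits, so this line stays within bounded distance of $\jj$. Thus $f(\Omega)$ stays within bounded distance of one line. Finitely many domains $\Omega$ cover $\{0\leq\Re\tau\leq1,\ y\geq y_0\}$ up to a compact set.
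\end{proof}

\paragraph{Degenerate fibers.}
Suppose that the fiber of Lemma \ref{lemNormal} is degenerate. Let $L$ be the vertical axis, and let $a=(z,s)$ be at a large distance $\delta$ from $L$. Put
$$v=1+e^{w}z,\qquad s'=|e^{w}|s=\frac{|v-1|}{\sinh\delta}.$$
Extending \eqref{normal} to $\Hyp^3$ gives
$$\Phi_\tau a=\Big(\sigma+\frac{\eta\bar v}{|v|^2+s'^2},\ \frac{|\eta|s'}{|v|^2+s'^2}\Big).$$
Since $\sigma\to0$, formulas \eqref{dist} and \eqref{lip} show that, uniformly in $a$ as $y\to\infty$,
\begin{equation}\label{key}
d(a,f(\tau))=D+o(1),\qquad\text{where}\quad 2\cosh D=\frac{|v|^2+s'^2+|\eta|^2}{|\eta|\,s'}.
\end{equation}
Choose $w_0$ with $e^{w_0}=-1/z$, and put $y_*=\kappa^{-1}\log(c_1\sinh\delta)$. At a zero of $v$ we have $D=|\log(|\eta|\sinh\delta)|$. Thus
\begin{equation}\label{zero}
w(\tau)\in w_0+2\pi i\mathbb Z\quad\Longrightarrow\quad d(a,f(\tau))=\kappa|y-y_*|+o(1).
\end{equation}
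The projection of $a$ to $L$ is $(0,\sqrt{|z|^2+s^2})$, and $s\leq|z|$. Hence
\begin{equation}\label{w0}
|\Re w_0|\leq d(a,o)+C .
\end{equation}

We call $\tau_1,\dots,\tau_N$ an \emph{$R$-row} if
$$\Im\tau_k\geq R/C_0,\qquad|\tau_k|\leq C_0R,\qquad|\tau_k-\tau_l|\geq|k-l|/C_0,$$
where $C_0$ is a fixed large constant. Note that $N\leq CR$.

\begin{lem}\label{lemReg}
Suppose that the fiber is degenerate and regular, with $\ell>0$. Let $L$ be the axis of $\gamma$, let $\delta=d(a,L)$, and let $C\leq h\leq\delta/3$.
\begin{enumerate}
\item The set $\{y\geq y_0:\ d(a,f(\tau))\leq h\}$ is covered by $O(h)$ discs of radius $e^{-\delta/2}$ centered at heights at least $c\delta$.
\item If $\delta\geq R/2$, where $R=d(a,o)$, there is an $R$-row of at least $ch$ points at which $d(a,f(\tau))\leq h-1$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $w=\lambda\tau+\lambda_0+O(|x|)$ and put $\tau_k^0=(w_0-\lambda_0+2\pi ik)/\lambda$ for $k\in\mathbb Z$. Since $\Re\lambda\neq0$, the heights of these points form an arithmetic progression with a fixed non-zero difference. As $y_0$ is large, $|w'-\lambda|\leq|\lambda|/2$, so $w$ is bi-Lipschitz on $\{y\geq y_0\}$.

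Suppose that $d(a,f(\tau))\leq h$. By \eqref{key}, $2|v|/s'\leq2\cosh D\leq Ce^h$. So $|v|\leq Ce^{h-\delta}|v-1|$, and therefore $|v|\leq Ce^{-2\delta/3}$. Again by \eqref{key}, $|\log(|\eta|/s')|\leq h+C$, and hence $\kappa|y-y_*|\leq h+C$. In particular $y\geq c\delta$. The bound on $v$ puts $w(\tau)$ within $Ce^{-2\delta/3}$ of some $w_0+2\pi ik$. The points $\tau$ attached to a given $k$ form a set of diameter $O(e^{-2\delta/3})$, at bounded distance from $\tau_k^0$. The bound on $y$ leaves $O(h)$ values of $k$. This proves Item 1.

For Item 2, keep the indices $k$ with $\kappa|\Im\tau_k^0-y_*|\leq h/2$. By Rouch\'e's theorem, the equation $w=w_0+2\pi ik$ has a solution $\tau_k=\tau_k^0+o(1)$ as $\delta\to\infty$, and \eqref{zero} applies to it. Its height is comparable to $R$, and $\Re(\lambda\tau_k)=O(R)$ by \eqref{w0}. Since $\Re\lambda\neq0$, we get $|\tau_k|=O(R)$.
\end{proof}

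\begin{lem}\label{lemIrreg}
Suppose that the fiber is degenerate and irregular. There is a geodesic line $L$ with the following property. If $R=d(a,o)$ is large and $d(a,\gamma^kL)\geq R/2$ for $1\leq k\leq R$, there is an $R$-row of $\lfloor R\rfloor$ points at which $d(a,f(\tau))=o(1)$, uniformly as $R\to\infty$.
\end{lem}

\begin{proof}
Choose $u$ so that $\lambda e^{-ipu}$ is purely imaginary, and let $L$ be the vertical axis in the corresponding coordinate. Fix $k\in[1,R]$ and apply the above notation to the point $\gamma^{-k}a$. Its distance to $o$ is $O(R)$ and its distance to $L$ is at least $R/2$. So $y_*$ is comparable to $R$, and $\Re w_0=O(R)$.

Put $\tau_*=u+iy_*$ and $W=\lambda e^{-ip\tau_*}$. The number $W$ is purely imaginary and $|W|\geq e^{cR}$. Hence some $w_1\in w_0+2\pi i\mathbb Z$ satisfies $w_1/W=1+o(1)$. The functions $\xi\mapsto w(\tau_*+\xi)/W$ tend to $e^{-ip\xi}$ uniformly near $0$. By Rouch\'e's theorem, $w=w_1$ at some point $\tau_k'=\tau_*+o(1)$. By \eqref{zero},
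$$d(a,f(\tau_k'+k))=d(\gamma^{-k}a,f(\tau_k'))=o(1).$$
The points $\tau_k'+k$ have real parts $u+k+o(1)$, so they form an $R$-row.
\end{proof}

\section{The probabilistic background.}\label{section3}

\paragraph{Brownian motion in a cusp.}
Take the same $y_0$ at all punctures, large enough for the cusps $\{y\geq y_0\}$ to be disjoint in $S$. An \emph{excursion} begins when the path reaches the height $y_0+1$ and ends when it next reaches the height $y_0$. Lift it so that it starts with $0\leq\Re\tau<1$. It is then a time-changed planar Brownian motion. Its \emph{winding} $\theta$ is the total increment of $\Re\tau$, and its \emph{size} is $J=\max|\tau|$. Such excursions are also the starting point of \cite{Gru,Hus}.

\begin{lem}\label{lemHit}
Conditionally on the past at the beginning of an excursion, the following hold.
\begin{enumerate}
\item The winding is a standard Cauchy variable, and $\Prob(J>r)\leq C/r$.
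\item A disc of radius $e^{-r}$, $r\geq1$, centered at height $y\geq2y_0+2$ is hit with probability at most $C/(yr)$.
\item Let $\tau_1,\dots,\tau_N$ be an $R$-row, with $R$ large. With probability at least $cN/R^2$, the excursion visits a point $\tau$ such that $\min_kd(f(\tau),f(\tau_k))=o(1)$, uniformly as $R\to\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
Item 1 follows from the Poisson kernel, the gambler's ruin estimate for $y$ and the reflection principle for $\Re\tau$. For the other two we apply optional stopping to the Green function
$$\mathsf G(\tau,\tau')=\frac12\log\Big(1+\frac{4(y-y_0)(y'-y_0)}{|\tau-\tau'|^2}\Big).$$
With its pole at the center of the disc, it is at most $C/y$ at the starting point and at least $r$ on the disc. This gives Item 2.

By \eqref{lip}, if $C_1$ is large, $f$ varies by $o(1)$ on each disc of radius $e^{-C_1R}$ centered at a point $\tau_k$. The function $\sum_k\mathsf G(\cdot,\tau_k)$ is bounded and harmonic outside these discs, and vanishes for $y=y_0$. It is at least $cN/R$ at the starting point. On the boundary of each disc it is at most
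$$CR+2\sum_{1\leq i\leq N}\log(1+CR/i)=O(R).$$
So the union of the discs is hit with probability at least $cN/R^2$.
\end{proof}

\paragraph{Discretization.}
We use a variant of the procedure of \cite{LS}, based on the splitting of \cite{Num}, in which the durations are independent too. Fix concentric discs $V\Subset V'$ in $\Hyp$, such that $V'$ embeds in $S$ away from the cusps. Let $q$ be the heat kernel at time $1$, killed outside $V'$, and let $q_0>0$ be its minimum on $\overline V\times\overline V$.

Whenever no trial is in progress and the path is in some $X\overline V$, $X\in\Gamma$, start a \emph{trial} of duration $1$. If the path stays in $XV'$ during the trial, going from $Xv$ to a point $Xv'\in XV$, declare a success with probability $q_0/q(v,v')$. In all other cases the trial fails. Given the past at its beginning, a trial succeeds with probability $q_0\,\mathrm{area}(V)$, and in that case $v'$ is uniform in $V$.

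Let $T_0<T_1<\cdots$ be the ending times of the successful trials, and let $X_n\in\Gamma$ be the corresponding elements. By the strong Markov property, the \emph{cycles}
$$c_n=\big(X_{n-1}^{-1}\,\omega(T_{n-1}+s)\big)_{0\leq s\leq T_n-T_{n-1}-1},\qquad n\geq1,$$
are independent and identically distributed, and independent of $\omega|_{[0,T_0-1]}$. During $[T_n-1,T_n]$ the path stays in $X_nV'$.

From now on we condition on $\omega|_{[0,T_0-1]}$, we take the lift for which $X_0=Id$, and we put $o=f(\omega(0))$. Let $\GG_n$ be the $\sigma$-field generated by $c_1,\dots,c_n$. Put $T=\E(T_1-T_0)$ and
$$g_n=\rho(X_{n-1}^{-1}X_n),\qquad Y_n=g_1\cdots g_n,\qquad a_n=Y_n^{-1}o,\qquad d_n=d(o,a_n).$$
By \eqref{Dt}, $D_t=d(a_n,f(X_n^{-1}\omega(t)))$. In particular $D_{T_n}=d_n+O(1)$.

An excursion $e$ of a cycle is the image of its normalized lift under an element $X_e\in\Gamma$. If $e$ belongs to $c_{n+1}$, its \emph{target} is $a_e=\rho(X_e)^{-1}a_n$. The target is known when $e$ begins, and during $e$ we have
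\begin{equation}\label{target}
D_t=d(a_e,f(\tau)).
\end{equation}

Fix $\delta_0>0$ smaller than half the distance between the horocycles at heights $y_0$ and $y_0+1$. Mark the first point of $c_n$, and then mark a new point each time the cycle reaches distance $\delta_0$ from the last mark. Let $N_n$ be the number of marks. Summing over the excursions of $c_n$, put
$$J_n=N_n+\sum_eJ_e,\qquad W_n=\sum_e\ell_e|\theta_e|,$$
where $\ell_e$ is the number $\ell$ of the puncture visited by $e$. The next lemma holds for every $\rho$.

\begin{lem}\label{lemCycle}
\begin{enumerate}
\item The variables $T_1-T_0$ and $N_1$ have an exponential moment. The cycle $c_n$ contains at most $N_n$ excursions. Their mean number at each puncture is $T/|S|$.
\item We have $\Prob(J_n>r)\leq C/r$. The distances $d(o,g_no)$ and $d(o,\rho(X_e)o)$, for $e$ in $c_n$, are at most $CJ_n$. The path $f(c_n)$ stays within $e^{CJ_n}$ of $o$, and within $CJ_n$ if all fibers are regular.
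\item The variable $d(o,g_no)-W_n$ belongs to $L^{7/4}$.
\item The law of $g_1$ charges every element of $\rho(\Gamma)$. With positive probability, a cycle has a first excursion, at a prescribed puncture and with $X_e=Id$.
\end{enumerate}
\end{lem}

\begin{proof}
In a cusp, $\log y$ is a Brownian motion with drift $-1$, and the rest of $S$ is compact. So the hitting time of $\Gamma\overline V$, from a point at distance $r$, has an exponential moment of fixed order bounded by $Ce^r$. The displacement during a trial has Gaussian tails. Hence the time between the beginnings of two consecutive trials has a uniformly bounded conditional exponential moment. The number of trials in a cycle is geometric, so $T_1-T_0$ has an exponential moment.

The successive times needed to move a distance $\delta_0$ in $\Hyp$ are independent, identically distributed and positive. So the first $k$ of them have a sum smaller than $ck$ with exponentially small probability. Therefore $N_1$ has an exponential moment. Every excursion contains a mark.

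The height has generator $y^2\partial_y^2$. So an excursion spends a mean time $\int_{y_0+1}^\infty y^{-2}dy$ above the height $y_0+1$. This number is also the area of that part of the cusp. By the ergodic theorem, excursions at each puncture occur at rate $1/|S|$. This proves Item 1.

Outside the excursions, the cycle projects into a fixed compact set, and it is cut into at most $2N_n$ pieces whose images under $f$ have bounded diameter. By \eqref{power}, the images of the endpoints of an excursion are at distance $\ell_e|\theta_e|+O(\log(2+J_e))$. Together with \eqref{growth}, this gives the deterministic bounds of Item 2. Let $J'$ be $J_n$ minus the largest $J_e$ (and $J'=J_n$ if there is no excursion). The triangle inequality gives
$$|d(o,g_no)-W_n|\leq CJ'+C\log(2+J_n).$$
By Lemma \ref{lemHit}, $\Prob(\max_eJ_e>r)\leq C\,\E(N_n)/r$. If $N_n\leq K\leq r/2$ and $J'>r$, then two of the first $K$ excursions have size at least $r/(2K)$. Hence
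$$\Prob(J'>r)\leq Ce^{-cK}+CK^4/r^2.$$
Taking $K=\lceil\log^2r\rceil$ gives Items 2 and 3.

Item 4 holds because, during the first trial, the path has positive probability of following closely any prescribed curve.
\end{proof}

\paragraph{Random walks.}
From here to the end of Section \ref{section5} we assume \eqref{H}. Put $o_n=Y_no$. The next two lemmas apply equally to the walk with steps $g_n^{-1}$. The first is a classical spectral gap argument.

\begin{lem}\label{lemGap}
There is $\vartheta<1$ such that $\Prob(d(q,Y_nq')\leq r)\leq Ce^r\vartheta^n$ for all $q,q'\in\Hyp^3$ and $r\geq0$.
\end{lem}

\begin{proof}
The group $\rho(\Gamma)$ contains two loxodromic elements without common fixed point \cite[Section 5.1]{Bea}, hence a Schottky group of rank two. This group acts on $L^2(\Hyp^3)$ by a multiple of its regular representation. So the average of its two generators and their inverses has norm $\sqrt3/2$ \cite{Kes}. The law of $g_1$ charges these four elements, so its averaging operator has norm $\vartheta<1$. Therefore
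\begin{align*}
\mathrm{vol}\,B(q',1)\cdot\Prob(d(q,Y_nq')\leq r)&\leq\E\,\mathrm{vol}\big(Y_nB(q',1)\cap B(q,r+1)\big)\\
&\leq C\vartheta^n\sqrt{\mathrm{vol}\,B(q,r+1)}\leq Ce^r\vartheta^n.\qedhere
\end{align*}
\end{proof}

\begin{lem}\label{lemRay}
Let $K\geq1$ and $B=\sum_{k\leq K}d(o,g_ko)$. Then $\Prob(B>r)\leq CK^2/r$. Uniformly in $\zeta\in\Hyp^3\cup\CPun$,
$$\Prob\Big(\sup_n\,(o_n|\zeta)_o>B+5\Big)\leq Ce^{-cK}.$$
\end{lem}

\begin{proof}
The first assertion follows from Lemma \ref{lemCycle} by a union bound. For the second, we may assume that $K$ is large. Choose $\alpha>0$ with $e^{4\alpha}\vartheta\leq1$. Let $\mathcal Q$ be the set of points of $[o,\zeta]$ whose distance to $o$ is an integer at most $e^{\alpha K}$.

Let $j\geq K$. Outside an event of probability $Ce^{-\alpha j}$, the segment $[o,g_{j+1}o]$ is covered by $2e^{\alpha j}$ unit balls. It is independent of $Y_j$, which maps it to $[o_j,o_{j+1}]$. By Lemma \ref{lemGap},
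$$\Prob\big(d(\mathcal Q,[o_j,o_{j+1}])\leq\alpha j\big)\leq Ce^{-\alpha j}+Ce^{3\alpha j}\vartheta^j\leq Ce^{-\alpha j}.$$
So, outside an event of probability $Ce^{-cK}$, we have $B+3\leq e^{\alpha K}$ and $(o_j|o_{j+1})_q\geq\alpha j-C$ for all $j\geq K$ and $q\in\mathcal Q$.

Suppose that this holds and that $(o_n|\zeta)_o>B+5$. Then $n>K$, and some $q\in\mathcal Q$ satisfies $B+2\leq d(o,q)<B+3$. We have $(o|o_K)_q\geq2$, $(o_n|\zeta)_q\geq2$ and $(o|\zeta)_q=0$. Applying \eqref{strong} to the chain $o,o_K,\dots,o_n,\zeta$ gives $1\leq2e^{-2}+Ce^{-\alpha K}$, which is false.
\end{proof}

The next lemma is an almost sure form, in our setting, of the weak law of \cite{Pen}. The gain of moments \eqref{gain} is due to P\'eneau, who proves it in far greater generality by pivotal times. The dyadic decomposition is in the spirit of \cite{MS}.

\begin{lem}\label{lemAdd}
There is $\beta\in\R$ such that, almost surely,
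$$d_n=\sum_{k\leq n}d(o,g_ko)-\beta n+o(n^{2/3}).$$
\end{lem}

\begin{proof}
For $k\leq l$ put $\Xi(k,l)=\sum_{k<i\leq l}d(o_{i-1},o_i)-d(o_k,o_l)$. If $k\leq l\leq l'$, then
\begin{equation}\label{cocycle}
\Xi(k,l')=\Xi(k,l)+\Xi(l,l')+2(o_k|o_{l'})_{o_l}.
\end{equation}
The points $Y_l^{-1}o_k$ and $Y_l^{-1}o_{l'}$ are positions of two independent walks, with steps $g_l^{-1},g_{l-1}^{-1},\dots$ and $g_{l+1},g_{l+2},\dots$. Extend them by independent steps, and apply Lemma \ref{lemRay} to each one conditionally on the other. We get
\begin{equation}\label{gain}
\Prob\big((o_k|o_{l'})_{o_l}>r+5\big)\leq(CK^2/r)^2+Ce^{-cK}.
\end{equation}
With $K=\lceil\log^2r\rceil$, this shows that these Gromov products are bounded in $L^{7/4}$. So $\E\,\Xi(0,n)$ is additive in $n$ up to a bounded error, and equals $\beta n+O(1)$ for some $\beta$.

We denote centered variables by a bar. Let $(l,l']$ be a dyadic interval of length $2^i$. Iterating \eqref{cocycle}, we write $\Xi(l,l')$ as a sum over the levels $0\leq j<i$, where level $j$ consists of $2^j$ independent Gromov products. Independent centered variables satisfy $\E|\sum\xi_k|^{7/4}\leq2\sum\E|\xi_k|^{7/4}$ \cite{vBE}. Summing the norms of the levels gives $\E|\overline\Xi(l,l')|^{7/4}\leq C2^i$.

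For $n\leq2^k$, the binary expansion of $n$ cuts $(0,n]$ into at most $k+1$ dyadic intervals $(l,l']$. By \eqref{cocycle}, $\overline\Xi(0,n)$ is the sum over these intervals of $\overline\Xi(l,l')+2\overline{(o|o_{l'})_{o_l}}$. The moments of order $7/4$ of these terms, summed over all dyadic intervals in $(0,2^k]$, are $O(k2^k)$. Hence
$$\Big\|\max_{n\leq2^k}|\overline\Xi(0,n)|\Big\|_{7/4}\leq Ck^2\,2^{4k/7}.$$
Since $4/7<2/3$, Markov's inequality and the Borel--Cantelli lemma conclude the proof.
\end{proof}

\paragraph{The asymmetric Cauchy process.}
Let $Z$ be the L\'evy process without negative jumps such that $\E e^{-uZ_t}=e^{tu\log u}$ for $u>0$. For $A>0$, the process $(Z_{At})_t$ has the law of $(AZ_t+At\log A)_t$. The classical formula for the law of $Z_1$ (the Landau distribution, see \cite{Zol}) gives
\begin{equation}\label{tail}
\Prob(Z_1>r)=\frac1\pi\int_0^\infty e^{-rv}\,v^{-1-v}\sin(\pi v)\,dv=\frac1r+O\Big(\frac{\log r}{r^2}\Big).
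\end{equation}
The lower envelope of $Z$ was found by Mijnheer \cite{Mij1,Mij2}. We include a proof in our normalization, by the method of Motoo \cite{Mot}.

\begin{lem}\label{lemTest}
Let $\psi(t)=t\exp(-1-Z_t/t)$, and let $\phi$ be nondecreasing and tend to infinity. The probability that $\psi(t)\geq\phi(t)$ for arbitrarily large $t$ is $0$ or $1$ according as $I(\phi)$ converges or diverges.
\end{lem}

\begin{proof}
Put $U_s=s-e^{-s}Z_{e^s}=1+\log\psi(e^s)$. By scaling,
\begin{equation}\label{OU}
U_{s+h}=e^{-h}U_s+h-e^{-h}Z'_{e^h-1},
\end{equation}
where $Z'$ is a copy of $Z$ independent of the past. So $U$ is a homogeneous Feller process without upward jumps.

Let $q>0$. Integrating the martingales $e^{-uZ_t-tu\log u}$ against $u^{q-1}du$ shows that $e^{-qs}F_q(U_s)$ is a martingale, where $F_q(r)=\int_0^\infty e^{rv}v^{q-1-v}dv$. So the passage time from $r'$ to $r>r'$ has Laplace transform $F_q(r')/F_q(r)$. As $q\to0$ we have $qF_q\to1$. The mean passage time is therefore $F(r)-F(r')$, where
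$$F(r)=\int_0^\infty(e^{rv}-1)\,v^{-1-v}\,dv.$$
We have $|F(-r)|=O(\log(2+r))$ for $r\geq0$. Laplace's method gives $F(1+\log\varphi)\sim\sqrt{2\pi/\varphi}\,e^\varphi$ as $\varphi\to\infty$.

The mean time to reach $0$ from $r\geq1$ is $O(r)$. Indeed, for $h=1$ the noise in \eqref{OU} has an integrable positive part and is unbounded below. So the chain $(U_k)$ enters $(-\infty,0]$ after a mean number $O(r)$ of steps. Its undershoot is at most the modulus of the last noise, which has a logarithmic moment. Bounding the last term by the sum over all steps, we see that the climb back to $0$ also takes a mean time $O(r)$.

Cut the path of $U$ into independent loops which start at $0$, reach $1$, and then return to $0$. Their mean length $\mu$ is finite. Let $\pi(r)$ be the probability that a loop reaches $r\geq1$. Wald's identity, applied at the end of the first such loop, gives $\mu/\pi(r)=F(r)+O(r)$. Thus $\pi(1+\log\varphi)$ is comparable to $\sqrt\varphi\,e^{-\varphi}$. For every $A>0$, the series $\sum_n\pi(1+\log\phi(e^{An}))$ therefore converges if and only if $I(\phi)$ does. The $n$-th loop takes place at times $s\sim\mu n$. We conclude by the two Borel--Cantelli lemmas, with $A=\mu/2$ and $A=2\mu$.
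\end{proof}

\begin{pro}\label{proCoupling}
There are a constant $b_0$ and, on an enlarged probability space, a copy of $Z$ with the following property. Almost surely, for all large $n$ and all real $s$ with $n^{3/4}\leq|s-Tn|\leq2n^{3/4}$,
\begin{align*}
d_n&\geq\Lambda Z_s+b_0s-Cn^{3/4}\qquad\text{if }s<Tn,\\
d_n&\leq\Lambda Z_s+b_0s+Cn^{3/4}\qquad\text{if }s>Tn.
\end{align*}
\end{pro}

\begin{proof}
By Lemma \ref{lemAdd}, Item 3 of Lemma \ref{lemCycle} and the Marcinkiewicz--Zygmund strong law,
\begin{equation}\label{dW}
d_n=\sum_{k\leq n}W_k+\beta'n+o(n^{2/3}).
\end{equation}
Changing $o$ changes $d_n$ by a bounded amount. So $\beta'$ does not depend on the initial piece of the path, on which we have conditioned.

Let $\theta_{j,i}$ be the winding of the $i$-th excursion at the puncture $j$ after $T_0$. Each winding is independent of the past at the beginning of its excursion, and this past determines $(j,i)$. So the $\theta_{j,i}$ are independent standard Cauchy variables. Put $\Theta(k)=\sum_j\ell_j\sum_{i\leq k}|\theta_{j,i}|$.

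Write $|\theta_{j,i}|=\cot(\pi u/2)$, with $u$ uniform in $(0,1)$, and let $Z_{j,i}$ be the upper $u$-quantile of $Z_1$. By \eqref{tail}, $Z_{j,i}=1/u+O(|\log u|)$ for small $u$. Also $\frac\pi2|\theta_{j,i}|=1/u+O(1)$, and the negative part of $Z_1$ has exponential moments. So $\frac\pi2|\theta_{j,i}|-Z_{j,i}$ is square integrable. Comparing Laplace transforms, we see that $\frac2\pi\sum_j\ell_jZ_{j,i}$ has the law of $\Lambda Z_{|S|}$ plus a constant. We can therefore construct $Z$ so that, for a constant $\beta''$,
\begin{equation}\label{ThetaZ}
\Theta(k)=\Lambda Z_{k|S|}+\beta''k+o(k^{2/3}).
\end{equation}

By Lemma \ref{lemCycle}, the first $n$ cycles contain $Tn/|S|+o(n^{2/3})$ excursions at each puncture. Hence $\sum_{k\leq n}W_k$ is at least $\Theta(\lceil s/|S|\rceil)$ if $s<Tn$, and at most $\Theta(\lfloor s/|S|\rfloor)$ if $s>Tn$. Finally, $Z$ is the sum of an increasing process and a L\'evy process with bounded jumps. So, almost surely, its largest decrease within $[k|S|,(k+1)|S|]$ is $O(\log k)$. The result follows from \eqref{dW} and \eqref{ThetaZ}, with $b_0=\beta'/T+\beta''/|S|$.
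\end{proof}

By Lemma \ref{lemTest}, $\psi(t)\leq\log t$ for large $t$. By scaling, $Z_t/t-\log t$ has the law of $Z_1$. Consequently
\begin{equation}\label{nlogn}
\liminf_{n\to\infty}\frac{d_n}{n\log n}\geq\Lambda T\ \text{ almost surely},\qquad\frac{d_n}{n\log n}\to\Lambda T\ \text{ in probability}.
\end{equation}
We also record that $T_n=Tn+o(n^{2/3})$ almost surely.

\section{Proof of Theorem \ref{theoLower}.}\label{section4}

We first control $D_t$ between the times $T_n$. Put
$$K=K_n=\lceil\log^2n\rceil,\qquad B_n=\sum_{n-K<k\leq n}d(o,g_ko).$$
The point $a_n=g_n^{-1}\cdots g_1^{-1}o$ is the position of a walk with steps $g_n^{-1},g_{n-1}^{-1},\dots$. By Lemma \ref{lemRay}, for every $\zeta$,
\begin{equation}\label{back}
\Prob\big((a_n|\zeta)_o>B_n+5\big)\leq Ce^{-c\log^2n},\qquad\Prob(B_n>r)\leq CK^2/r .
\end{equation}
By Lemma \ref{lemAdd}, almost surely
\begin{equation}\label{shift}
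d_n-B_n=d_{n-K}+o(n^{2/3}).
\end{equation}

\begin{pro}\label{proBetween}
Suppose that $\FF$ is of type I or II. Almost surely, for all large $n$ and all $t\in[T_n,T_{n+1}]$, one of the following holds:
\begin{enumerate}
\item $D_t\geq d_{n-K}-Cn^{3/4}$;
\item $t$ belongs to an excursion $e$ near a degenerate fiber with $\ell>0$, and the target $a_e$ is at distance at least $d_n/2$ from the axis of the local monodromy.
\end{enumerate}
\end{pro}

\begin{proof}
By Lemma \ref{lemCycle}, we have $N_{n+1}\leq K$ and $J_{n+1}\leq n^2$ for large $n$. For each puncture $j$, let $\PP_j$ be the finite set consisting of $o$ and, when they are defined, the point $\zeta$ of Lemma \ref{lemNonhyp}, the endpoints of the lines of Lemma \ref{lemNondeg}, and the endpoints of the axis of the local monodromy $\gamma_j$.

\emph{First step.} Let $\PP$ consist of the images under $f$ of the marks of $c_{n+1}$, and of the points $\rho(X_e)\gamma_j^k\zeta$. Here $e$ is an excursion of $c_{n+1}$ at the puncture $j$, $\zeta\in\PP_j$ and $|k|\leq n^2$. The set $\PP$ is independent of $\GG_n$, and it has at most $n^3$ points when $N_{n+1}\leq K$ and $n$ is large. By \eqref{back} and the Borel--Cantelli lemma, for large $n$,
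\begin{equation}\label{allrays}
(a_n|\zeta)_o\leq B_n+5\qquad\text{for all }\zeta\in\PP.
\end{equation}
By \eqref{ray} and \eqref{shift}, the first alternative holds whenever $f(X_n^{-1}\omega(t))$ lies within $O(n^{3/4})$ of some $[o,\zeta]$ with $\zeta\in\PP$. This covers the times outside the excursions, and the excursions to which Lemma \ref{lemNondeg} applies. By \eqref{growth}, it also covers the times spent at height at most $n^{3/4}$ near a regular fiber. There remain the times spent above that height near a regular fiber.

\emph{Second step.} Call an excursion \emph{high} if it exceeds the height $n^{3/4}$. Consider the event that $c_{n+1}$ has an $i$-th excursion $e$ and that
$$\max\big(B_n,\ d(o,\rho(X_e)o)\big)>n^{2/3}.$$
This event is decided when $e$ begins. By \eqref{back} and Lemma \ref{lemCycle}, its probability is at most $CK^2n^{-2/3}$. The excursion is then high with conditional probability at most $Cn^{-3/4}$. Summing over $i\leq K$ gives $CK^3n^{-17/12}$, which is summable.

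So, for large $n$, both quantities in the maximum are at most $n^{2/3}$ for every high excursion. Changing the base point in \eqref{allrays}, we find that such an excursion satisfies
\begin{equation}\label{good}
|d(a_e,o)-d_n|\leq n^{2/3},\qquad(a_e|\zeta)_o\leq3n^{2/3}\quad\text{for all }\zeta\in\PP_j.
\end{equation}

\emph{Third step.} If the fiber is degenerate and $\ell>0$, then \eqref{good} and \eqref{ray} put $a_e$ at distance at least $d_n-Cn^{2/3}\geq d_n/2$ from the axis. This is the second alternative.

If $\ell=0$, apply Lemma \ref{lemNonhyp} with $r=3n^{2/3}$. Under \eqref{good}, the points with $y>n^{3/4}$, $|\tau|\leq n^2$ and $d(a_e,f(\tau))\leq d_n-Cn^{2/3}$ lie in one disc of radius $e^{-r}$, centered above the height $n^{3/4}$. Condition \eqref{good} and this disc are known when $e$ begins. By Lemma \ref{lemHit}, the disc is hit with conditional probability at most $Cn^{-17/12}$. Summing over the first $K$ excursions and over $n$, we see that this happens only finitely often. Since $d_n\geq d_{n-K}-o(n^{2/3})$, the first alternative holds.
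\end{proof}

\paragraph{Proof of Item 1.}
In type I only the first alternative can occur. By Proposition \ref{proCoupling}, almost surely, for every large $t$ there is $s=t+O(t^{3/4})$ with
\begin{equation}\label{low}
D_t\geq\Lambda Z_s+b_0s-Ct^{3/4}.
\end{equation}
Conversely, given a large $s$, choose $n$ with $n^{3/4}\leq s-Tn\leq2n^{3/4}$ and put $t=T_n$. Then $s=t+O(t^{3/4})$ and
\begin{equation}\label{up}
D_t\leq\Lambda Z_s+b_0s+Ct^{3/4}.
\end{equation}

Put $b=b_0-\Lambda$, and define $\Psi(t)$ by $D_t=\Lambda t\log(t/\Psi(t))+bt$. We have $\Lambda Z_s+b_0s=\Lambda s\log(s/\psi(s))+bs$. So \eqref{low} reads
$$\log\Psi(t)\leq\frac st\log\psi(s)+O(t^{-1/4}\log t),$$
and \eqref{up} is the reverse inequality. Since $\psi(s)\leq\log s$, we get $\Psi(t)\leq\psi(s)+2$ in the first case and $\Psi(t)\geq\psi(s)-2$ in the second.

The integrals $I(\phi(\cdot/2)-2)$ and $I(\phi(2\,\cdot)+2)$ converge if and only if $I(\phi)$ does. Lemma \ref{lemTest} therefore holds with $\Psi$ in place of $\psi$, and this is the required test. Taking $\phi=(1\pm\alpha)\log\log t$, with $\alpha>0$ small, gives $\limsup\Psi(t)/\log\log t=1$. The two lower limits follow. \qed

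\paragraph{Proof of Item 2, convergent case.}
Here $\varepsilon(t)\to0$. Fix $A>0$ and put $h_n=C+A\,\varepsilon(Tn/2)\,n\log n$, so that $h_n=o(n\log n)$. By \eqref{nlogn}, the first alternative of Proposition \ref{proBetween} implies $D_t>h_n$ for large $n$.

In the second alternative, the target is at a distance $\delta\geq cn\log n$ from the axis. By \eqref{target}, Item 1 of Lemma \ref{lemReg} and Item 2 of Lemma \ref{lemHit}, an excursion with such a target achieves $D_t\leq h_n$ with conditional probability at most $Ch_n/(n\log n)^2$. The mean number of excursions in a cycle is finite, and $\sum h_n/(n\log n)^2<\infty$. So $D_t>h_n$ on $[T_n,T_{n+1}]$ for all large $n$. There $t\sim Tn$ and $\varepsilon(t)\leq\varepsilon(Tn/2)$. The lower limit is thus at least $A/T$, and $A$ is arbitrary. \qed

\medskip
For the remaining assertions we need to produce cancellations.

\begin{lem}\label{lemBC}
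Let $E_n\in\GG_n$ and $F_n\in\GG_{n+1}$, and let $\pi_n\geq0$ be numbers with $\sum\pi_n=\infty$. If $\Prob(E_n)\to1$ and $\Prob(F_n\mid\GG_n)\geq\pi_n\mathbf 1_{E_n}$, then almost surely $F_n$ occurs infinitely often.
\end{lem}

\begin{proof}
The ratio $\sum_{k\leq n}\pi_k\mathbf 1_{E_k}/\sum_{k\leq n}\pi_k$ tends to $1$ in $L^1$. So $\sum\pi_k\mathbf 1_{E_k}=\infty$ almost surely, and L\'evy's conditional Borel--Cantelli lemma applies.
\end{proof}

In type II, fix a degenerate fiber with $\ell>0$, and let $L$ be the axis of its local monodromy $\gamma$. In type III, fix a degenerate irregular fiber, with local monodromy $\gamma$, and let $L$ be given by Lemma \ref{lemIrreg}. Let $E_n$ be the event
$$\frac12\leq\frac{d_n}{\Lambda Tn\log n}\leq2\qquad\text{and}\qquad d(a_n,\gamma^kL)\geq\frac{d_n}2\quad\text{for }0\leq k\leq n^2.$$
Then $\Prob(E_n)\to1$. This follows from \eqref{nlogn}, from \eqref{back} applied to the endpoints of the lines $\gamma^kL$ and with $r=n$, and from \eqref{ray}.

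By Item 4 of Lemma \ref{lemCycle}, with a fixed positive probability, and independently of $\GG_n$, the first excursion of $c_{n+1}$ takes place near the chosen fiber and has target $a_n$.

\paragraph{Proof of Item 2, divergent case.}
Let $\alpha>0$ be small and put $h_n=\alpha\,\varepsilon(2Tn)\,n\log n$. On $E_n$ we have $h_n\leq d(a_n,L)/3$. The series $\sum h_n/(n\log n)^2$ diverges. It still diverges if we keep only the large $n$ for which $h_n$ exceeds the constant of Lemma \ref{lemReg}.

For these $n$, on $E_n$, that lemma provides a $d_n$-row of at least $ch_n$ points at which $d(a_n,f(\tau))\leq h_n-1$. Let $F_n$ be the event that $f(c_{n+1})$ comes within $h_n$ of $a_n$. By Item 3 of Lemma \ref{lemHit},
$$\Prob(F_n\mid\GG_n)\geq\frac{c\,h_n}{(n\log n)^2}\,\mathbf 1_{E_n}.$$
By Lemma \ref{lemBC}, for infinitely many $n$ there is $t\in[T_n,T_{n+1}]$ with $D_t\leq h_n$. Since $t\sim Tn$ and $\varepsilon(t)\geq\varepsilon(2Tn)$, the lower limit is at most $\alpha/T$. Let $\alpha$ tend to $0$. \qed

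\paragraph{Proof of Item 3.}
Let $\alpha>0$, and let $F_n$ be the event that $f(c_{n+1})$ comes within $\alpha$ of $a_n$. On $E_n$, Lemma \ref{lemIrreg} provides a $d_n$-row of $\lfloor d_n\rfloor$ points at which $d(a_n,f(\tau))=o(1)$. By Item 3 of Lemma \ref{lemHit}, for large $n$,
$$\Prob(F_n\mid\GG_n)\geq\frac{c}{n\log n}\,\mathbf 1_{E_n}.$$
Lemma \ref{lemBC} gives $\liminf D_t\leq\alpha$. Hence $\liminf D_t=0$, and Theorem \ref{theoLower} is proved. \qed

\section{Proof of Theorem \ref{theoUpper}.}\label{section5}

\paragraph{The divergent case.}
If the diameter of $f(c_n)$ is at least $R$, then $D_t\geq R/2$ at some time of $[T_{n-1},T_n]$, by the triangle inequality. So it is enough to find cycles with large images. Let $r$ be large.

With probability at least $c/r$, the first excursion of a cycle is at a hyperbolic puncture and has $|\theta|\geq r$. By \eqref{power}, the image of the cycle then has diameter at least $cr$.

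If a fiber is irregular, choose $u$ in Lemma \ref{lemNormal} so that $\lambda e^{-ipu}$ is real. Then $|\Re w(u+ir)|\geq ce^{pr}$. By \eqref{normal}, $\Phi_\tau$ is the map $z\mapsto e^wz$ followed by maps which move $\jj$ by $O(y)$. Hence
$$d(o,f(u+k+ir))\geq ce^{pr}-Cr\qquad\text{for }1\leq k\leq r.$$
These points form an $r$-row. By Lemma \ref{lemHit}, the image of a cycle has diameter at least $e^{pr/2}$ with probability at least $c/r$.

Suppose that $\int^\infty dt/h(t)=\infty$, and apply these estimates to $c_n$ with $r=A\,h(2Tn)$. The cycles are independent, so the corresponding events occur infinitely often. Letting $A\to\infty$ gives the divergent case of both items.

\paragraph{The convergent case.}
Put $h_n=h(Tn/2)$. Then $\sum1/h_n<\infty$, and so $n=o(h_n)$. By Lemma \ref{lemCycle} and the Borel--Cantelli lemma, $\max_{k\leq n}J_k=o(h_n)$. For large $n$ and $t\in[T_{n-1},T_n]$, we have $h(t)\geq h_n$ and
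$$D_t\leq n\exp\big(C\max_{k\leq n}J_k\big).$$
This finishes the proof of Item 2.

If all fibers are regular, we have instead $D_t\leq C\sum_{k\leq n}J_k$. Put $J_k'=J_k\mathbf 1_{\{J_k\leq h_k\}}$. Almost surely $J_k'=J_k$ for large $k$. Moreover $\E(J_k'^2)\leq Ch_k$, so $\sum\mathrm{Var}(J_k')/h_k^2<\infty$. Kolmogorov's criterion gives $\sum_{k\leq n}(J_k'-\E J_k')=o(h_n)$. Finally $\sum_{k\leq n}\E J_k'\leq Cn\log h_n$, which is $o(h_n)$ when $n\log n=o(h_n)$. So $D_t=o(h(t))$.

Conversely, suppose that $h(t_i)\leq Ct_i\log t_i$ along a sequence $t_i\to\infty$. Choose $n$ with $T_n\leq t_i<T_{n+1}$. By \eqref{nlogn}, $D_{T_n}\geq c\,h(t_i)\geq c\,h(T_n)$ for large $i$. So $D_t/h(t)$ does not tend to $0$. \qed

\begin{rem}\label{remword}
For the convention of Remark \ref{remconv}, replace $f$ by the map equal to $\rho(X)\jj$ on the translate by $X$ of the Dirichlet domain. Over a compact part of $S$ it sends sets of bounded diameter to sets of bounded diameter. In each cusp it stays within bounded distance of $\gamma^{\lfloor\Re\tau\rfloor}o$. So Lemma \ref{lemCycle} holds as for regular fibers, and the first step of the proof of Proposition \ref{proBetween} covers all times. The proofs of Item 1 of Theorem \ref{theoLower} and of Item 1 of Theorem \ref{theoUpper} are then unchanged.
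\end{rem}

\section{Proof of Corollary \ref{coro}.}\label{section6}

Under \eqref{H}, apply Theorem \ref{theoLower}, with $\varepsilon=1$ and $\varepsilon=1/\log t$ in type II. It remains to show that $\liminf d_n/n<\infty$ almost surely when \eqref{H} fails.

\begin{description}
\item[First case:] no puncture is hyperbolic. Then $W_n=0$, so $d(o,g_no)$ is integrable by Lemma \ref{lemCycle}. Hence $d_n=O(n)$.

\item[Second case:] some puncture is hyperbolic and $\rho$ is elementary. An invariant probability measure is carried by the two fixed points of the local monodromy at that puncture. Replacing $S$ by a double cover if necessary, we may assume that $\rho(\Gamma)$ fixes $\infty$. Write $g_k(z)=\alpha_kz+\beta_k$.

The logarithm of the vertical coordinate of $\Hyp^3$ is $1$-Lipschitz, and $g_k$ shifts it by $\log|\alpha_k|$. Following it along the pieces of $f(c_k)$, we get
$$\log|\alpha_k|=\sum_e\pm\,\ell_e\theta_e+O(N_k),$$
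where the sign depends only on the puncture. The windings at each puncture are independent symmetric Cauchy variables, and the first $n$ cycles contain $O(n)$ of them. By L\'evy's maximal inequality, the variables $\frac1n\max_{k\leq n}\big|\log|\alpha_1\cdots\alpha_k|\big|$ are tight. So are the variables $\frac1n\max_{k\leq n}\log^+|\beta_k|$, because $\log^+|\beta_k|\leq CJ_k$ by \eqref{dist}. Now
$$Y_n\jj=\Big(\sum_{k\leq n}\alpha_1\cdots\alpha_{k-1}\beta_k,\ |\alpha_1\cdots\alpha_n|\Big).$$
By \eqref{dist}, the variables $d_n/n$ are tight. Fatou's lemma gives $\liminf d_n/n<\infty$ almost surely. \qed
\end{description}

\end{document}
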